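# The problem of two spectra for rank one perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two bounded cyclic self-adjoint operators with continuous spectrum are unitarily equivalent up to a rank one perturbation. Besides the classical conditions of Weyl and Aronszajn–Donoghue there is exactly one more: the convergence of a series over the zeros of the resolvent function. The criterion extends to operators with eigenvalues, provided that only finitely many of them are endpoints of spectral gaps. Without this proviso we show that no Borel criterion exists, even for diagonal operators.

## 1. Introduction.

Our subject is the question of which pairs of spectra can be connected by a perturbation of rank one. For compact perturbations the answer is the Weyl–von Neumann theorem, and for the trace class it is due to Carey and Pincus [C-P]. The rank one question was posed by Poltoratski [P2] as *the problem of two spectra*. We approach it through the Krein spectral shift, whose properties are collected in Section 2.

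Section 3 introduces the *gap series* of a measure $\mu$,
$$S_\mu(x)=\sum_\lambda\frac{\operatorname{dist}(\lambda,\operatorname{supp}\mu)^2}{(x-\lambda)^2},\tag{1.1}$$
where $\lambda$ runs over the zeros of the Cauchy integral of $\mu$ outside $\operatorname{supp}\mu$. This series decides whether the zeros can be pushed out of the gaps without destroying the singular part of $\mu$.

Section 4 gives a general construction of shifts whose two measures lie in prescribed classes.

Section 5 contains the main result, Theorem 5.1. For measures without atoms it says that $\mu$ and $\nu$ are spectral measures of an operator and of its perturbation along a cyclic vector if and only if
$$\operatorname{supp}\mu=\operatorname{supp}\nu,\qquad \mu^{ac}\sim\nu^{ac},\qquad \mu^s\perp\nu^s,$$
$$S_\mu<\infty\quad \mu^s\text{-a.e.},\qquad S_\nu<\infty\quad \nu^s\text{-a.e.}$$
The standard Cantor measure violates the series condition. We also treat operators of finite multiplicity, and arbitrary spectra whose boundary has length zero.

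In Section 6 we prove that for operators with infinitely many isolated eigenvalues the problem is complete analytic. Hence no criterion of the above kind covers all pairs.

## 2. The Krein spectral shift.

Measures are finite, positive and compactly supported in $\mathbb R$. We write $\mu^{ac},\mu^s,\mu^{sc}$ for the absolutely continuous, singular and singular continuous parts of $\mu$, and $\sim$ for mutual absolute continuity. By $d\mu/d\rho$ we mean the density of the $\rho$-absolutely continuous part of $\mu$. Let $A_\mu$ be multiplication by the variable in $L^2(\mu)$, and put
$$\mathcal K\mu(z)=\int\frac{d\mu(t)}{t-z}.$$
The same notation is used for functions.

A *shift* is a compactly supported measurable function $\xi:\mathbb R\to[0,1]$, defined almost everywhere. It determines two measures by
$$H_\xi:=\exp\mathcal K\xi=1+\mathcal K\mu_\xi=(1-\mathcal K\nu_\xi)^{-1}.$$
Every measure $\mu$ equals $\mu_\xi$ for exactly one $\xi$. Then $\nu_\xi$ is the spectral measure of the cyclic vector $1$ for $A_\mu+(\cdot,1)1$. These facts and the following ones are standard, see [A], [A-D], [D], [M-P], [P2].

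* Both measures have mass $\int\xi$, and $\mu_\xi^s\perp\nu_\xi^s$.
* Their absolutely continuous parts have densities $\pi^{-1}|H_\xi(t+i0)|^{\pm1}\sin\pi\xi(t)$. Up to a null set, these are positive exactly where $0<\xi<1$.
* Both measures vanish on an open interval if and only if $\xi\equiv0$ or $\xi\equiv1$ there.
* If $\xi_n\to\xi$ *weakly*, that is, weak-$*$ in $L^\infty$ with supports in a fixed bounded set, then $\mu_{\xi_n}\to\mu_\xi$ and $\nu_{\xi_n}\to\nu_\xi$ weak-$*$.

Replacing $\xi(t)$ by $\xi(-t)$ reflects the two measures and interchanges them. So every statement about $\mu_\xi$ has a counterpart for $\nu_\xi$. We refer to this as *symmetry*.

**Definition.** A pair $(\mu,\nu)$ is *realizable* if $\mu_\xi\sim\mu$ and $\nu_\xi\sim\nu$ for some shift $\xi$. Equivalently, $A_\nu$ is unitarily equivalent to $A_\mu+(\cdot,\varphi)\varphi$ for some cyclic vector $\varphi$.

A negative coupling constant interchanges $\mu$ and $\nu$. A non-cyclic $\varphi$ splits off a common direct summand of the two operators.

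We need the following form of Poltoratski's theorem on ratios of Cauchy integrals.

**Theorem 2.1** ([P1]; see also [J-L], [P-R]). *For any shifts $\xi,\eta$,*
$$\lim_{y\downarrow0}\frac{H_\eta(x+iy)}{H_\xi(x+iy)}=\frac{d\mu_\eta}{d\mu_\xi}(x)<\infty\qquad\text{for }\mu_\xi^s\text{-a.e. }x.$$

In particular, $\mu_\xi^s\ll\mu_\eta$ if and only if the limit is positive $\mu_\xi^s$-a.e.

**Lemma 2.2.** *Suppose that $\xi=\eta$ a.e. on a Borel set $E$, and that $|\mathcal K(\eta-\xi)(x+iy)|\le\delta$ for $x\in E$, $y>0$. Then $e^{-\delta}\mu_\xi\le\mu_\eta\le e^\delta\mu_\xi$ on $E$, and likewise for $\nu_\xi,\nu_\eta$.*

*Proof.* For the absolutely continuous parts use the formula for the densities. Theorem 2.1 gives $\mu_\eta^s\ge e^{-\delta}\mu_\xi^s$ on $E$, and we may interchange $\xi$ and $\eta$. ▲

Two cases will be used repeatedly.

**(L1)** If $\xi=\eta$ on the $r$-neighborhood of $E$, the lemma applies with $\delta=\|\xi-\eta\|_1/r$. In particular, $\mu_\xi\sim\mu_\eta$ and $\nu_\xi\sim\nu_\eta$ on any open set where $\xi=\eta$.

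**(L2)** If $\xi_n=\eta_n$ on the $r$-neighborhood of $E$ and $\xi_n-\eta_n\to0$ weakly, the lemma applies with $\delta_n\to0$. Indeed, the kernels $(t-z)^{-1}$ with $\operatorname{Re}z\in E$ are uniformly bounded and equicontinuous outside that neighborhood.

**Lemma 2.3** ([M-P]; [P2, Lemma 3.8]). *The measure $\mu_\xi$ has an atom at $x$ if and only if*
$$\int_{x-1}^x\frac{\xi(t)}{x-t}\,dt+\int_x^{x+1}\frac{1-\xi(t)}{t-x}\,dt<\infty.\tag{2.1}$$
*The same holds for $\nu_\xi$ with $\xi$ and $1-\xi$ interchanged.*

By a *step function* we mean the indicator of a finite union of intervals. On a compact interval, step functions are weakly dense among functions with values in $[0,1]$.

**Lemma 2.4.** *Let $\xi$ be a shift and $\Omega$ an open set. There is a shift $\eta$ which equals $\xi$ off $\Omega$, is a step function on every compact interval in $\Omega$, and satisfies $\mu_\eta\sim\mu_\xi$ and $\nu_\eta\sim\nu_\xi$ on $\mathbb R\setminus\Omega$.*

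*Proof.* Divide $\Omega$ into non-overlapping compact intervals $L_k$ of length at most $1$, locally finitely in $\Omega$. On each $L_k$ that meets $\operatorname{supp}\xi$, replace $\xi$ by a step function. Take it so close to $\xi$ that the Cauchy integral of the difference is at most $2^{-k}$ in modulus whenever $\operatorname{Re}z\notin\Omega$. Then apply Lemma 2.2. ▲

## 3. Zeros of Cauchy integrals.

Let $\mu\ne0$ be supported in $(-R,R)$. The function
$$\frac{(R-z)\,\mathcal K\mu(z)}{\|\mu\|}=1+\frac1{\|\mu\|}\int\frac{R-t}{t-z}\,d\mu(t)$$
equals $H_\theta$ for a shift $\theta=\theta_\mu$ with $\mu_\theta\sim\mu$. On $(-R,R)$ we have $\theta_\mu(t)=\pi^{-1}\arg\mathcal K\mu(t+i0)$.

On each component of $\mathbb R\setminus\operatorname{supp}\mu$ the function $\mathcal K\mu$ is strictly increasing. If it has no zero there, then $\theta_\mu$ is the constant $0$ or $1$. Otherwise the component is bounded and contains one zero $\lambda$, with $\theta_\mu=1$ to its left and $\theta_\mu=0$ to its right. Put $d_\lambda=\operatorname{dist}(\lambda,\operatorname{supp}\mu)$.

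The next theorem resembles Kakutani's criterion for product measures: what matters is the sum of the *squares* of the relative displacements of the zeros.

**Theorem 3.1.** *Let $\mathcal G$ be a family of bounded components of $\mathbb R\setminus\operatorname{supp}\mu$ whose endpoints are not atoms of $\mu$. Let $Z$ be the set of zeros of $\mathcal K\mu$ in these components. The following conditions are equivalent.*

*i) $\sum_{\lambda\in Z}d_\lambda^2/(x-\lambda)^2<\infty$ for $\mu^{sc}$-a.e. $x$.*

*ii) There is a shift $\eta$, equal to a constant $0$ or $1$ on each $J\in\mathcal G$, with $\mu^s\ll\mu_\eta$.*

*If they hold, one can take $\eta=\theta_\mu$ outside $\bigcup\mathcal G$.*

The proof uses two lemmas. The first is a variant of an argument of Poltoratski and Remling [P-R, proof of Theorem 1.1].

**Lemma 3.2.** *Let $\xi,\eta,\zeta,\tilde\zeta$ be shifts with $\zeta+\tilde\zeta=\xi+\eta$. If $\mu_\xi^s\ll\mu_\eta$, then $\mu_\xi^s\ll\mu_\zeta$.*

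*Proof.* We have $(H_\zeta/H_\xi)(H_{\tilde\zeta}/H_\xi)=H_\eta/H_\xi$. At $\mu_\xi^s$-a.e. point both factors have finite limits and the product has a positive limit. So both limits are positive. ▲

**Lemma 3.3.** *Let $O$ be a bounded open set, $\Phi(t)=\operatorname{dist}(t,\mathbb R\setminus O)$, and $x\notin O$. Then $\operatorname{Re}\mathcal K\Phi'(x+iy)$ stays bounded as $y\downarrow0$ if and only if*
$$\int\frac{\Phi(t)}{(t-x)^2}\,dt<\infty.\tag{3.1}$$

*Proof.* Integration by parts gives
$$\operatorname{Re}\mathcal K\Phi'(x+iy)=\int\Phi(x+s)\,\frac{s^2-y^2}{(s^2+y^2)^2}\,ds.$$
The modulus of this is at most the integral in (3.1). Conversely, since $\Phi(x+s)\le|s|$, the range $|s|<y$ contributes at least $-1$. On the remaining range the integrand is nonnegative, and Fatou's lemma applies. ▲

*Proof of Theorem 3.1.* Write $\theta=\theta_\mu$. Note that $d_\lambda\le|x-\lambda|$ for $x\in\operatorname{supp}\mu$.

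i) ⇒ ii). The series also converges at every atom $x$ of $\mu$. Indeed, (2.1) holds for $\theta$, and if $|x-\lambda|<1/2$, one half of $(\lambda-d_\lambda,\lambda+d_\lambda)$ contributes at least $d_\lambda/(2|x-\lambda|)$ to (2.1). The other zeros give a finite sum. So the series converges $\mu^s$-a.e.

For each $\lambda\in Z$, move the jump of $\theta$ from $\lambda$ to a nearest endpoint of its component. Call the resulting shift $\eta$. Let $\tilde\eta$ be obtained by moving each of these jumps the same distance $d_\lambda$ in the opposite direction. Then $\eta+\tilde\eta-2\theta=-\Phi'$, where $\Phi$ corresponds to $O=\bigcup_{\lambda\in Z}(\lambda-d_\lambda,\lambda+d_\lambda)$. Therefore
$$\frac{H_\eta}{H_\theta}\cdot\frac{H_{\tilde\eta}}{H_\theta}=\exp(-\mathcal K\Phi').\tag{3.2}$$

Let $x\in\operatorname{supp}\mu$ be a point where the series converges and which is not an endpoint of any $J\in\mathcal G$. This covers $\mu^s$-a.e. $x$. Each component of $O$ is at a positive distance from $x$, and $d_\lambda\le|x-\lambda|/2$ with finitely many exceptions. The integral of $\Phi$ over the component centered at $\lambda$ is $d_\lambda^2$. Hence (3.1) holds.

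By Lemma 3.3, the right side of (3.2) stays away from zero as $y\downarrow 0$. Both factors on the left have finite limits $\mu^s$-a.e., so these limits are positive. Thus $\mu^s\ll\mu_\eta$.

ii) ⇒ i). For each $\lambda\in Z$ we have $\eta=1-\theta$ on one of the intervals $(\lambda-d_\lambda,\lambda)$ and $(\lambda,\lambda+d_\lambda)$. Call it $I_\lambda$, and now let $O=\bigcup I_\lambda$. Let $\zeta_1$ be $1$ on the left half and $0$ on the right half of every $I_\lambda$. Let $\zeta_2=1-\zeta_1$ on $O$, and let $\zeta_1=\zeta_2=\theta$ off $O$.

Each $\zeta_j$ lies pointwise between $\theta$ and $\eta$, so $\theta+\eta-\zeta_j$ is a shift. By Lemma 3.2, $H_{\zeta_j}/H_\theta$ has a finite positive limit $\mu^s$-a.e. The same is then true of $H_{\zeta_1}/H_{\zeta_2}=\exp\mathcal K\Phi'$. So (3.1) holds $\mu^s$-a.e. Finally, $I_\lambda$ contributes at least $d_\lambda^2/(16(x-\lambda)^2)$ to (3.1). ▲

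Condition ii) depends only on the class of $\mu$. Hence so does condition i), although the zeros themselves change.

## 4. Shifts with prescribed measure classes.

Fix nonzero measures $\mu,\nu$ and put $\sigma=\operatorname{supp}\mu\cup\operatorname{supp}\nu$. The components of $\mathbb R\setminus\sigma$ are called *gaps*.

**Definition.** A gap $(a,b)$ has the *forced mark* $1$ if $a$ is an atom of $\mu$ or $b$ is an atom of $\nu$. It has the *forced mark* $0$ if $a$ is an atom of $\nu$, or $b$ is an atom of $\mu$, or the gap is unbounded. The pair *interlaces* if no gap has both marks.

A shift realizing $(\mu,\nu)$ is constant on every gap. By Lemma 2.3 and compactness of its support, it agrees with the forced marks. So a realizable pair interlaces.

For the rest of this section we assume that the pair interlaces and that
$$\mu^{ac}\sim\nu^{ac},\qquad\mu^s\perp\nu^s.\tag{4.1}$$
We also fix a *marking*: an assignment of $0$ or $1$ to some of the gaps which includes the forced marks. The other gaps are *free*. Their endpoints are not atoms of $\mu+\nu$.

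Let $X$ be the set of shifts that equal the mark on each marked gap and a constant $0$ or $1$ on each free gap. In the weak topology $X$ is compact and metrizable.

It is convenient to regard $\Lambda=(\mu,\nu)$ and $\Lambda_\xi=(\mu_\xi,\nu_\xi)$ as measures on two copies of $\mathbb R$. A subset of $\mathbb R$ then stands for both of its copies. Put $f_\xi=d\Lambda_\xi/d\Lambda$. We call $\Lambda_\xi-f_\xi\Lambda$ the *excess* of $\xi$ and denote its mass by $e(\xi)$. Thus $\xi$ realizes the pair exactly when $e(\xi)=0$ and $f_\xi>0$ $\Lambda$-a.e.

**Definition.** A point $p\in\operatorname{supp}\mu\cap\operatorname{supp}\nu$ is a *regular jump* of $\xi\in X$ if it has a neighborhood which contains no marked gap and on which $\xi$ equals $\chi_{(p,\infty)}$ or $\chi_{(-\infty,p)}$. The shift is *simple* if its excess is concentrated on its regular jumps.

**Theorem 4.1.** *Suppose that*

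*a) there are $\xi',\xi''\in X$ with $\mu^s\ll\mu_{\xi'}$ and $\nu^s\ll\nu_{\xi''}$;*

*b) simple shifts are weakly dense in $X$.*

*Then $(\mu,\nu)$ is realizable.*

Building a shift by successive small corrections is the method of [P2] and [P3]. The difficulty here is that corrections must be constant on the gaps, and this creates unwanted singular spectrum. We remove it with three lemmas.

For a shift $\zeta$ and $a<b$, put $\zeta_{a,b}=\zeta\chi_{(a,b)}+\chi_{(b,\infty)}$. For $R>b$, the function $H$ of the shift $\zeta_{a,b}\chi_{(-\infty,R)}$ is analytic off $[a,b]$ and vanishes at $R$. So the first measure of this shift is $(R-t)\,dm_{a,b}(t)$, where $m_{a,b}$ is the probability measure on $[a,b]$ given by
$$\mathcal Km_{a,b}(z)=\frac1{b-z}\exp\int_a^b\frac{\zeta(t)}{t-z}\,dt.\tag{4.2}$$
By (L1), $m_{a,b}\sim\mu_\zeta$ on $(a,b)$.

The random process in the next proof is Kerov's continuous hook walk [Ker]; see also [R].

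**Lemma 4.2.** *Let $I$ be a bounded open interval, $G\subset I$ a Borel set with $\mu_\zeta(G)>0$, and $\delta>0$. There are Lebesgue points $a<b$ of $\zeta$ in $I$ such that $\zeta(a)<1$, $\zeta(b)>0$ and*
$$m_{a,b}(G\cap(a,b))>1-\delta.$$

*Proof.* From (4.2), for almost every $c$,
$$\partial_c\big[(c-z)\mathcal Km_{c,b}\big]=(1-\zeta(c))\,\mathcal Km_{c,b},\qquad
\partial_c\big[(c-z)\mathcal Km_{a,c}\big]=\zeta(c)\,\mathcal Km_{a,c}.$$
Integrate both identities over $(a,b)$ and add them. Since the Cauchy integral determines the measure,
$$m_{a,b}=\frac1{b-a}\int_a^b\big[(1-\zeta(c))\,m_{c,b}+\zeta(c)\,m_{a,c}\big]\,dc.\tag{4.3}$$

Start from an interval $(a_0,b_0)\supset\bar I$. Given $(a_n,b_n)$, choose $c$ uniformly in it. Pass to $(c,b_n)$ with probability $1-\zeta(c)$, and to $(a_n,c)$ otherwise. Almost surely $c$ falls in the middle third infinitely often, so the intervals shrink to a random point $Y$.

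By (4.3), for continuous $g$ the integrals $\int g\,dm_{a_n,b_n}$ form a bounded martingale, whose limit is $g(Y)$. Hence $m_{a_n,b_n}$ is the conditional distribution of $Y$ given the first $n$ steps. In particular, $Y\in G$ with probability $m_{a_0,b_0}(G)>0$. By Lévy's zero-one law, $m_{a_n,b_n}(G)\to1$ almost surely on this event.

On the same event $[a_n,b_n]\subset I$ for large $n$, so both endpoints have moved. Almost surely they are then Lebesgue points with $\zeta(a_n)<1$ and $\zeta(b_n)>0$. By Lemma 2.3 they are not atoms of $m_{a_n,b_n}$. ▲

In the next two lemmas we assume a) and b).

**Lemma 4.3.** *Every $\xi\in X$ is a weak limit of shifts $\xi_n\in X$ with $e(\xi_n)\to0$.*

*Proof.* We may suppose that $\xi$ is simple. Given $\varepsilon>0$, choose finitely many regular jumps $p$ which carry all but $\varepsilon$ of the excess. Choose $r$ so that the intervals $(p-2r,p+2r)$ are disjoint and are neighborhoods as in the definition of a regular jump. Let $0<\delta<r/2$.

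Consider a chosen jump $p$ from $0$ to $1$, and let $I=(p-\delta,p+\delta)$. There is $\zeta\in X$ such that $\mu_\zeta$ and $\mu$ are not mutually singular on $I$. If $\mu^s(I)>0$, take $\zeta=\xi'$. Otherwise $\mu^{ac}(I)>0$, and we take $\zeta=1/2$ on $\sigma$ and $\zeta=\xi'$ on the gaps. Choose $G\subset I$ with $\mu_\zeta(G)>0$ and $\mu_\zeta|_G\ll\mu$, and take $a,b$ from Lemma 4.2. Replace $\xi$ on $(p-2r,p+2r)$ by $\zeta_{a,b}$. This changes $\xi$ only on $I$. Treat the jumps from $1$ to $0$ symmetrically, and call the result $\eta_\delta$.

The point $a$ can lie in a gap only if $\zeta=0$ on that gap, and $b$ only if $\zeta=1$ on it. So $\eta_\delta$ is a constant $0$ or $1$ on every gap. No marked gap is contained in $(p-2r,p+2r)$, so the marks are preserved. Thus $\eta_\delta\in X$, and $\eta_\delta\to\xi$ in $L^1$ as $\delta\to0$.

For a jump from $0$ to $1$, (L1) gives $\mu_{\eta_\delta}\le Mm_{a,b}$ on $[p-r,p+r]$, with $M$ independent of $\delta$. So the part of $\mu_{\eta_\delta}$ singular to $\mu$ has mass at most $M\delta$ there. Also $\nu_{\eta_\delta}([p-r,p+r])\to0$, because $\nu_\xi$ vanishes on this closed interval. The other chosen jumps are symmetric. Outside these intervals, (L1) gives $\Lambda_{\eta_\delta}\le2\Lambda_\xi$ for small $\delta$. Hence $\limsup_{\delta\to0}e(\eta_\delta)\le2\varepsilon$. ▲

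**Lemma 4.4.** *For $\xi\in X$ and $\varepsilon>0$ there is $\eta\in X$ with $e(\eta)=0$ and*
$$\int(f_\xi-f_\eta)_+\,d\Lambda<\varepsilon,\qquad\big|\,\|\Lambda_\eta\|-\|\Lambda_\xi\|\,\big|<\varepsilon.\tag{4.4}$$

Since $\|\Lambda_\eta-\Lambda_\xi\|=2\|(\Lambda_\xi-\Lambda_\eta)_+\|+\|\Lambda_\eta\|-\|\Lambda_\xi\|$, the inequalities (4.4) alone imply
$$\|\Lambda_\eta-\Lambda_\xi\|\le2e(\xi)+3\varepsilon.\tag{4.5}$$

*Proof.* We first obtain (4.4) with $e(\eta)<\varepsilon$.

As measures on $\mathbb R$, both components of $f_\xi\Lambda$ are singular to both components of the excess. For the singular parts this follows from $\mu_\xi^s\perp\nu_\xi^s$. The absolutely continuous parts live, respectively, on and off the common essential support of $\mu^{ac}$ and $\nu^{ac}$. So there is a compact $C\subset\mathbb R$ which carries no excess and satisfies $(f_\xi\Lambda)(\mathbb R\setminus C)<\varepsilon$.

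Put $W=\{t:\operatorname{dist}(t,C)<r\}$ and $V=\{t:\operatorname{dist}(t,C)\le2r\}$, with $r$ so small that $\Lambda_\xi(V\setminus C)<\varepsilon$. Take $\xi_n$ from Lemma 4.3. Let $\eta_n=\xi$ on $W$ and $\eta_n=\xi_n$ off $W$. The set $W$ has finitely many boundary points, and on the gaps containing them $\xi_n=\xi$ for large $n$. Hence $\eta_n\in X$ for large $n$, and $\eta_n\to\xi$ weakly.

We estimate the excess of $\eta_n$ on three sets.

* On $C$ there is no excess, and $\Lambda_{\eta_n}\to\Lambda_\xi$ in norm, by (L2).
* Since $V$ is closed, $\limsup\Lambda_{\eta_n}(V)\le\Lambda_\xi(V)$. Therefore $\limsup\Lambda_{\eta_n}(V\setminus C)<\varepsilon$.
* Off $V$ we have $\Lambda_{\eta_n}\le2\Lambda_{\xi_n}$ for large $n$, by (L2). So the excess there tends to zero.

Thus for large $n$ the shift $\eta_n$ satisfies (4.4) and $e(\eta_n)<\varepsilon$.

Now iterate this step with $\varepsilon/2,\varepsilon/4,\dots$. By (4.5) the resulting measures form a Cauchy sequence in norm. Their limit is $\Lambda_\eta$, where $\eta\in X$ is a weak cluster point of the shifts. We have $e(\eta)=0$, and the errors in (4.4) add up to less than $\varepsilon$. ▲

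*Proof of Theorem 4.1.* Give $X_0=\{\xi\in X:e(\xi)=0\}$ the metric $\|\Lambda_\xi-\Lambda_\eta\|$. It is nonempty by Lemma 4.4. It is complete because $X$ is weakly compact and $e$ is norm continuous.

Put $D(\xi)=\Lambda\{f_\xi=0\}$. We will use the implication
$$\int(f_\xi-f_{\eta_n})_+\,d\Lambda\to0\quad\Longrightarrow\quad\Lambda\{f_\xi>0,\ f_{\eta_n}=0\}\to0.\tag{4.6}$$
It shows that $\{D<\varepsilon\}$ is open in $X_0$ for every $\varepsilon>0$. By Baire's theorem it remains to prove that this set is dense.

Let $\xi\in X_0$. The restriction of $\Lambda$ to $\{f_\xi=0\}$ consists of a part $\rho_1$ of $\mu^s$, a part $\rho_2$ of $\nu^s$, and the restrictions of $\mu^{ac}$ and $\nu^{ac}$ to the set where $\xi\in\{0,1\}$. Let $\rho_3$ be the sum of the last two measures.

By (4.1) and $e(\xi)=0$, the measures $\rho_1,\rho_2,\rho_3$ and $\mu_\xi+\nu_\xi$ are pairwise singular. Choose disjoint compact sets $C_1,C_2,C_3\subset\sigma$ such that
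$$\sum_j\rho_j(\mathbb R\setminus C_j)<\varepsilon,\qquad\Lambda_\xi(C)=0,\quad\text{where }C=C_1\cup C_2\cup C_3.$$
We may also require that $C_1$ and $C_2$ have length zero and contain no endpoint of a free gap.

Every point of $C_1\cup C_2$ is then approached from both sides by points lying in no free gap. So for $j=1,2$ and small $\delta$ there is an open set $W_j\supset C_j$, inside the $\delta$-neighborhood of $C_j$, which contains every free gap that it meets. For small $\delta$ the sets $W_1,W_2,C_3$ are disjoint. Define
$$\zeta_\delta=\begin{cases}\xi'&\text{on }W_1,\\ \xi''&\text{on }W_2,\\ (1-\delta)\xi+\delta/2&\text{on }C_3,\\ \xi&\text{elsewhere.}\end{cases}$$
Then $\zeta_\delta\in X$ and $\zeta_\delta\to\xi$ in $L^1$. By (L1), $\Lambda_{\zeta_\delta}\to\Lambda_\xi$ in norm on each compact set disjoint from $C$. Since $\Lambda_\xi(C)=0$ and the total masses converge, $\|\Lambda_{\zeta_\delta}-\Lambda_\xi\|\to0$. In particular $e(\zeta_\delta)\to0$.

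By a) and (L1), $\rho_1|_{C_1}\ll\mu_{\zeta_\delta}$ and $\rho_2|_{C_2}\ll\nu_{\zeta_\delta}$. On $C_3$ we have $0<\zeta_\delta<1$, so $\rho_3|_{C_3}$ is absolutely continuous with respect to both measures of $\zeta_\delta$. Together with (4.6), this gives $D(\zeta_\delta)<\varepsilon$ for small $\delta$.

Finally, apply Lemma 4.4 to $\zeta_\delta$ with a sufficiently small error. By (4.5) and (4.6) we obtain $\eta\in X_0$ with $D(\eta)<\varepsilon$, as close to $\xi$ as we wish. ▲

## 5. The problem of two spectra.

For finitely supported measures, realizability is the classical interlacing of eigenvalues. Poltoratski [P2, Theorem 5.6] treated pure point operators with a common spectrum and no eigenvalues at the endpoints of its gaps. In [P3] he solved the problem for cyclic singular unitary operators whose spectrum is the whole circle. Liaw [L] developed his method to allow absolutely continuous parts whose essential support has a boundary of length zero.

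The next theorem puts no restriction on the spectral types or on the geometry of the essential spectrum.

**Theorem 5.1.** *Let $\mu,\nu$ be nonzero measures such that only finitely many atoms of $\mu+\nu$ are endpoints of gaps. The pair $(\mu,\nu)$ is realizable if and only if the following conditions hold.*

*i) The sets $\operatorname{supp}\mu$ and $\operatorname{supp}\nu$ have the same limit points.*

*ii) $\mu^{ac}\sim\nu^{ac}$ and $\mu^s\perp\nu^s$.*

*iii) The pair interlaces.*

*iv) The gap series (1.1) satisfy $S_\mu<\infty$ $\mu^{sc}$-a.e. and $S_\nu<\infty$ $\nu^{sc}$-a.e.*

*Proof.* The necessity of i) is Weyl's theorem, that of ii) is the Aronszajn–Donoghue theorem, and iii) was explained in Section 4. So assume i)–iii), and mark only the gaps that have forced marks. There are finitely many of these.

An isolated point of $\sigma$ is an atom and marks both adjacent gaps. Every other point of $\sigma$ lies in both supports, by i). Hence each free gap is a component of the complement of each support. All but finitely many of the zeros in $S_\mu$ and $S_\nu$ lie in free gaps.

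A realizing shift is a constant $0$ or $1$ on each free gap. So iv) is necessary, by Theorem 3.1 and symmetry.

Now assume iv). We check the hypotheses of Theorem 4.1.

a) Theorem 3.1 gives a shift $\eta$ with $\mu^s\ll\mu_\eta$ which is a constant $0$ or $1$ on each free gap and equals $\theta_\mu$ elsewhere. Replace its values on the marked gaps by the marks. This gives $\xi'\in X$.

If an endpoint $x$ of a gap is an atom of $\mu$, then $\mathcal K\mu(t)$ has the sign of $x-t$ for $t$ in the gap near $x$. So $\theta_\mu$ already equals the mark there. Consequently $\xi'=\eta$ near every point of $\sigma$, except for finitely many points that are not atoms of $\mu$. By (L1), $\mu^s\ll\mu_{\xi'}$. Symmetry gives $\xi''$.

b) Every step function in $X$ is simple. Indeed, its measures sit at its jumps, which lie in $\sigma$. At an isolated point of $\sigma$ the marks dictate the direction of the jump, and no excess arises. All other jumps are regular.

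These step functions are dense. Given $\xi\in X$, choose finitely many gaps, including the marked ones, so that the others have small total length. Take a step function which is weakly close to $\xi$ and agrees with it on the chosen gaps. Then redefine it as $0$ on the finitely many other gaps that contain its jumps. ▲

For operators without eigenvalues, neither the operators nor the vector need be cyclic.

**Corollary 5.2.** *Let $A,B$ be bounded self-adjoint operators on separable spaces, without eigenvalues. Suppose that their singular parts have a.e. finite multiplicity functions $n_A,n_B$ with respect to a common singular measure $\rho$. Let $\alpha$ be a scalar spectral measure of the absolutely continuous part of $A$, and put*
$$\mu=\alpha+\chi_{\{n_A>n_B\}}\rho,\qquad\nu=\alpha+\chi_{\{n_A<n_B\}}\rho.$$
*There is a unitary $U$ with $\operatorname{rank}(UAU^*-B)\le1$ if and only if*

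* *the absolutely continuous parts of $A$ and $B$ are unitarily equivalent;*
* *$|n_A-n_B|\le1$ $\rho$-a.e.;*
* *$\operatorname{supp}\mu=\operatorname{supp}\nu$, and condition iv) holds.*

*Proof.* If the conditions hold, then $A\cong A_\mu\oplus C$ and $B\cong A_\nu\oplus C$ for some $C$. Either $\mu=\nu=0$, or Theorem 5.1 applies.

Conversely, suppose that $U$ exists. After interchanging $A$ and $B$ if necessary, we have $A\cong A_{\mu_\xi}\oplus C$ and $B\cong A_{\nu_\xi}\oplus C$ for some shift $\xi$ and some $C$. This gives the first two conditions. It also gives $\mu\sim\alpha+\mu_\xi$ and $\nu\sim\alpha+\nu_\xi$.

The measures $\mu_\xi,\nu_\xi$ have no atoms, so their supports coincide by Weyl's theorem. Hence $\operatorname{supp}\mu=\operatorname{supp}\nu$, and $\xi$ is a constant $0$ or $1$ on every gap of this set. Theorem 3.1 gives iv). ▲

**Example 5.3.** Let $\mu$ be the standard measure on the middle thirds Cantor set $K$, and let $\beta=\log2/\log3$. For a bounded gap $J=(a,b)$ and $0<u<|J|/2$,
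$$\mathcal K\mu(a+u)\le-\frac{\mu([a-u,a])}{2u}+\int_{t\ge b}\frac{d\mu(t)}{t-a-u}\le-cu^{\beta-1}+C|J|^{\beta-1}.$$
A symmetric estimate holds near $b$. So every bounded gap contains a zero with $d_\lambda\ge c'|J|$. Each $x\in K$ lies within $3^{-n}$ of a gap of length $3^{-n}$, for every $n\ge1$. Therefore $S_\mu=\infty$ everywhere on $K$, and $(\mu,\nu)$ is not realizable for any $\nu$ without atoms.

The obstruction belongs to the measure and not to the set. Let $\xi$ be $1$ on the bounded gaps of even generation and $0$ elsewhere. Fix $x\in K$. For each $n$, the sibling of the $n$th generation interval containing $x$ has gaps of both parities, with lengths comparable to their distance from $x$. By Lemma 2.3, $\mu_\xi$ and $\nu_\xi$ have no atoms. They form a realizable pair of singular continuous measures with support $K$.

**Remark.** A version of the theorem of [P3] for arbitrary closed sets is quoted in [L, Section 2.1] and [F-L, Theorem 2.6]. It asserts rank one equivalence for all cyclic singular operators with mutually singular spectral measures, equal spectra, and no eigenvalues at endpoints of gaps. In that form the statement is false: take the Cantor measure and a biased Bernoulli measure on $K$. The missing hypothesis is iv). The case of the whole circle is not affected.

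The next corollary shows that, up to discrete spectrum, the Aronszajn–Donoghue theorem has a full converse.

**Corollary 5.4.** *Let $\mu,\nu$ satisfy conditions i) and ii).*

*1) If $\sigma$ is an interval whose endpoints are not atoms, the pair is realizable.*

*2) For any $\sigma$, the pair becomes realizable after adding to $\mu$ and $\nu$ suitable atoms outside $\sigma$ which accumulate only on $\sigma$.*

*Proof.* In case 1) there are no bounded gaps, so iii) and iv) hold trivially.

For 2), let $\sigma\subset(-R,R)$. Add atoms to $\mu$ and $\nu$ on two disjoint countable dense subsets of $(-R,R)\setminus\sigma$. By i), both supports become $[-R,R]$. By 1), the new pair is realized by a shift. Apply Lemma 2.4 to it with $\Omega=\mathbb R\setminus\sigma$. ▲

Finally, we allow any number of atoms at the endpoints of gaps.

**Theorem 5.5.** *Let $\mu,\nu$ be nonzero measures such that $\partial\sigma$ has length zero. The pair is realizable if and only if i)–iii) hold and the forced marks extend to all gaps in such a way that*
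$$\mu_{\xi_*}^s\ll\mu^s\ll\mu_{\xi'},\qquad\nu_{\xi_*}^s\ll\nu^s\ll\nu_{\xi''}.\tag{5.1}$$
*Here $\xi_*,\xi',\xi''$ equal the marks on the gaps, and on $\sigma$ they equal $1/2$, $\theta_\mu$ and $1-\theta_\nu$ respectively.*

*Proof.* Let $\xi$ realize the pair, and mark each gap by the value of $\xi$ on it. Then $\theta_\mu+\xi-\xi'$ and $2\xi_*-\xi$ are shifts. Lemma 3.2, applied to the pair $\theta_\mu,\xi$, gives $\mu^s\ll\mu_{\xi'}$. Applied to the pair $\xi_*,\xi_*$, it gives $\mu_{\xi_*}^s\ll\mu_\xi$. The rest of (5.1) follows by symmetry.

Conversely, (5.1) contains hypothesis a) of Theorem 4.1 for the given marking. Let $\Omega$ be the interior of $\sigma$. By i) it lies in both supports. Since $\partial\sigma$ has length zero, (5.1) shows that $\xi_*$ has no excess outside $\Omega$. So Lemma 2.4, applied to $\xi_*$ and $\Omega$, produces a simple shift.

By (L1), this shift remains simple if we replace it by any step function on a finite union of compact intervals in $\Omega$. Such unions exhaust $\sigma$ in measure, which gives hypothesis b). ▲

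When only finitely many gaps lack a forced mark, Theorem 5.5 amounts to finitely many tests on explicitly given shifts. The next section shows that in general the search over markings cannot be eliminated.

## 6. The absence of a Borel criterion.

A *tree* is a nonempty set of finite sequences of positive integers which is closed under taking initial segments. Trees form a compact metrizable space in the product topology. The set of trees with an infinite branch is complete analytic, and in particular not Borel [Kec, Section 27.A].

**Theorem 6.1.** *There are a compact set $K$ of length zero and a norm continuous map $T\mapsto(\mu_T,\nu_T)$, from trees to pairs of mutually singular pure point measures, with the following properties.*

*1) All atoms are isolated in $\sigma$, and both $A_{\mu_T}$ and $A_{\nu_T}$ have essential spectrum $K$.*

*2) These operators are unitarily equivalent up to a rank one perturbation if and only if $T$ has an infinite branch.*

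We need a quantitative form of Lemma 2.3.

**Lemma 6.2.** *If $\xi$ is supported in $[x-1,x+1]$ and $0<r<1$, then*
$$\mu_\xi([x-r,x+r])\le3\exp\Big(-\frac12\int_{x-1}^{x-r}\frac{\xi(t)}{x-t}\,dt\Big).$$
*The same holds for $\nu_\xi$ with $1-\xi$ in place of $\xi$.*

*Proof.* The left side is at most $2r|H_\xi(x+ir)|$. Write
$$H_\xi(z)=\frac{x+1-z}{x-z}\,\exp\mathcal Kg(z),\qquad g=\xi-\chi_{(x,x+1)}.$$
We have $g(t)(t-x)\le0$ everywhere. For $|t-x|\ge r$ we also have $|t-x|/((t-x)^2+r^2)\ge1/(2|t-x|)$. This gives the first estimate. For the second use
$$\frac1{H_\xi(z)}=\frac{x-1-z}{x-z}\,\exp\mathcal K(\chi_{(x-1,x)}-\xi)(z).\qquad▲$$

*Proof of Theorem 6.1.* For all finite sequences $s$, fix numbers $\varepsilon_s\in(0,1/10)$ with $\sum_s\sqrt{\varepsilon_s}<\infty$. Fix a map $q:\mathbb N\to\mathbb N$ which takes every value infinitely often, and apply it to sequences termwise.

*The measures.* Define intervals $J_s=(x_s,y_s)$ of length $\ell_s$ recursively by
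$$J_\emptyset=(0,1/2),\qquad r_s=\varepsilon_s^3\ell_s,\qquad J_{sk}=(x_s-2\cdot4^{-k}r_s,\ x_s-4^{-k}r_s),\quad k\ge1.$$
Put $B_s=[x_s-\varepsilon_s\ell_s,\ y_s+\varepsilon_s\ell_s]$. The blocks $B_{sk}$, $k\ge1$, are disjoint, lie in $(x_s-r_s,x_s)$, and accumulate only at $x_s$. None of them meets the intervals
$$(x_s-0.9\,\ell_{sk},\ x_s-0.6\,\ell_{sk}),\qquad k\ge1.\tag{6.1}$$

Let $\mathcal M_T$ consist of the following intervals, whose closures are disjoint:

* $(x_s-\varepsilon_s^2\ell_s,\ x_s-r_s)$, for every $s$;
* $(y_s+4^{-k}\varepsilon_s\ell_s,\ y_s+2\cdot4^{-k}\varepsilon_s\ell_s)$, for $s\ne\emptyset$ and $k\ge1$;
* the interval of length $\varepsilon_s\ell_s$ concentric with $J_s$, whenever $q(s)\notin T$.

Put
$$\mu_T=\sum_{(a,b)\in\mathcal M_T}(b-a)\,\delta_a,\qquad\nu_T=\delta_{y_\emptyset}+\sum_{(a,b)\in\mathcal M_T}(b-a)\,\delta_b.$$
These measures depend continuously on $T$ in norm, and all their atoms are isolated. Let $P$ be the set of points lying in infinitely many blocks. The limit points of either support form the set
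$$K=\{x_s\}\cup\{y_s:s\ne\emptyset\}\cup P.$$
For every $n$, the set $P$ is covered by the intervals $[x_s-r_s,x_s]$ with $s$ of length $n$. So $K$ has length zero.

The two measures are mutually singular, and $\max\operatorname{supp}\nu_T>\max\operatorname{supp}\mu_T$. Hence a rank one perturbation connecting the operators has a cyclic vector and a positive coupling constant. So it exists exactly when $(\mu_T,\nu_T)$ is realizable.

*The admissible shifts.* Let $X$ correspond to the forced marks. The points of $P$, and the points $y_s$ with $s\ne\emptyset$, are limits of atoms from the right. So the finite left endpoint of a gap is an atom or one of the $x_s$. It follows that $X$ consists of the shifts which are

* $1$ on $J_\emptyset$ and on the intervals of $\mathcal M_T$;
* a constant $0$ or $1$ on each $J_s$ with $s\ne\emptyset$ and $q(s)\in T$;
* $0$ almost everywhere else.

Given $\xi\in X$, call $s$ *active* if $\xi=1$ on all of $J_s$. Then $\emptyset$ is active, and $q(s)\in T$ for every active $s$.

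Off $K$, the measures of $\xi$ have exactly the required atoms and nothing else. Thus $\xi$ realizes the pair if and only if $(\mu_\xi+\nu_\xi)(K)=0$. We examine the three parts of $K$.

*The set $P$.* We have $\xi=1$ on $(x_s-\varepsilon_s^2\ell_s,\,x_s-\varepsilon_s^3\ell_s)$ and $\xi=0$ on $(x_s-\varepsilon_s\ell_s,\,x_s-\varepsilon_s^2\ell_s)$. Lemma 6.2 gives
$$(\mu_\xi+\nu_\xi)([x_s-r_s,x_s])\le6\sqrt{\varepsilon_s}.$$
Sum over the sequences of length $n$ and let $n\to\infty$. We see that $P$ carries no mass.

*The points $y_s$, $s\ne\emptyset$.* Neither $\xi/(t-y_s)$ nor $(1-\xi)/(t-y_s)$ is integrable to the right of $y_s$. By Lemma 2.3 these points carry no mass.

*The points $x_s$.* Since $\xi=0$ on the intervals (6.1), $\nu_\xi$ has no atom at $x_s$. If $s$ is not active, then $\xi=0$ immediately to the right of $x_s$, so $\mu_\xi$ has no atom there either. If $s$ is active, then $\mu_\xi(\{x_s\})=0$ exactly when
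$$\sum_k\int_{B_{sk}}\frac{\xi(t)}{x_s-t}\,dt=\infty.$$
The $k$th term is finite. It is at least $\log2$ if $sk$ is active, and at most $4\varepsilon_{sk}$ otherwise.

Therefore $\xi$ realizes the pair if and only if every active $s$ has infinitely many active successors $sk$.

If such a $\xi$ exists, there is an infinite chain of active sequences starting at $\emptyset$. Its image under $q$ is a branch of $T$. Conversely, given an infinite branch of $T$, declare $s$ active exactly when $q(s)$ is an initial segment of the branch. By the choice of $q$, the resulting shift realizes the pair. ▲

**Remark.** Consider pairs of measures on $[-1,1]$ with the weak-$*$ topology. Equivalence of measures is a Borel relation, so the realizable pairs form an analytic set. By Theorem 6.1 this set is complete analytic. In particular, no condition built from countably many sums, limits and inequalities in the eigenvalues decides rank one equivalence of diagonal operators.

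The construction uses infinitely many marked gaps and infinitely many free ones. When $\partial\sigma$ has length zero, Theorems 5.1 and 5.5 give criteria in all other cases. We do not know whether a Borel criterion exists when every gap has a forced mark and $\partial\sigma$ has positive length.
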